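\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\title[A numerical criterion for Weyl submodules]
{A numerical criterion for Weyl submodules in restrictions of simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\St}{{\rm St}}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

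\begin{document}

\begin{abstract}
Let $\F$ be an algebraically closed field of characteristic $p>0$ and $L(\omega)$ be a simple
$\SL_n(\F)$-module with highest weight vector $v^+_\omega$. For every simple root $\alpha$ and
every $k\ge0$, we determine all $\omega$ such that $X_{-\alpha,k}v^+_\omega$ generates a Weyl module
over the Levi subgroup obtained by deleting $\alpha$. The answer is an arithmetic condition on $k$
and the coordinates of $\omega$. This solves a problem of Suprunenko explicitly in type $A$.
The same condition applies to one simple root in each of the other types.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple algebraic group of rank at least $2$ over an algebraically closed
field $\F$ of characteristic $p>0$, with simple roots $\alpha_i$ and fundamental weights $\omega_i$ in
Bourbaki's numbering. Let $G^{(q)}$ be the derived group of the Levi subgroup obtained by deleting
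$\alpha_q$. We write $L(\omega)$ and $\Delta(\omega)$ for the simple module and the Weyl module with highest
weight $\omega=\sum a_i\omega_i$, and $v^+_\omega$, $e^+_\omega$ for their highest weight vectors.
If $X_{\alpha,k}$ denotes the $k$th divided power of a root vector, then
$$
M_{q,k}(\omega):=\F G^{(q)}X_{-\alpha_q,k}v^+_\omega\subset L(\omega)
$$
is a quotient of the Weyl $G^{(q)}$-module $\Delta(\bar\omega+k\varpi)$. Here $\bar\omega$ and $\varpi$ are the
restrictions of $\omega$ and $-\alpha_q$ to the maximal torus of $G^{(q)}$. We ask when this quotient is the
whole Weyl module. In that case all its primitive vectors and composition factors appear in
$L(\omega){\downarrow}_{G^{(q)}}$.

Shchigolev~\cite{Sh} studied this question for $G=\SL_n(\F)$, a terminal root $\alpha_q$ and $k<p$. Assume that
$p\nmid\binom{a_q}k$. His Theorem~A says that $M_{q,k}(\omega)$ is a Weyl module if $\Delta(\bar\omega+m\varpi)$ is
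simple for some $m=0,\ldots,k$. His Theorem~B gives a necessary and sufficient condition, but it is stated in terms
of the weights of all primitive vectors of $\Delta(\bar\omega+k\varpi)$, which are not known in general.
Among related results, Osinovskaya~\cite{O} found Weyl submodules in restrictions to subsystem subgroups of type $A_1$,
and Fang, Lim and Tan~\cite{FLT} studied when $\Delta(\lambda+\mu)\to\Delta(\lambda)\otimes\Delta(\mu)$ splits.
If $\bar\omega$ is a multiple of $\varpi$, Shchigolev's case concerns submodules of symmetric powers, which
Doty~\cite{D} described; see also~\cite{CR+}.

In this paper we give a purely numerical answer for $\SL_n(\F)$, with no restriction on $k$ or $q$.
We need the following terminology, borrowed in part from James's abacus.

All intervals are intervals of integers, $\nu_p$ is the $p$-adic valuation, and $\equiv$ means congruence modulo $p$.
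A {\it runner} of a finite set $S\subset\Z$ is a nonempty intersection of $S$ with a residue class modulo $p$.
It is {\it broken} if it is not an arithmetic progression with difference $p$.
A pair $x>x'$ of elements of $S$ is {\it good} if $S$ contains all integers of $[x',x]$ congruent to $x$, or all
those congruent to $x'$, modulo $p^{\nu_p(x-x')+1}$. We call $S$ a {\it Jantzen set} if all its pairs are good.
For nonnegative integers $c_1,\ldots,c_{N-1}$, we put
$$
B(c_1,\ldots,c_{N-1}):=\{-(c_1+\cdots+c_j+j)\mid 1\le j\le N-1\}.
$$

Let $B$ be a finite set of negative integers and $0\le k<p$. The intervals $[tp,tp+k]$, $t\in\Z$, are called
{\it windows}. The set $(B,k)^\flat$ is obtained from $B\cup\{k\}$ as follows: if $b_1>\cdots>b_m$, $m\ge1$, are
all the elements in a window $[tp,tp+k]$, then we replace them by
$$
b_2+1,\ \ldots,\ b_m+1,\ tp.
$$
The pair $(B,k)$ is {\it exceptional} if $B\cap[-p,k-p]\ne\varnothing$ and the greatest element $u$ of this
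intersection has the following properties:
\begin{itemize}
\item the runner of $B$ containing $u$ is broken;
\item exactly one $w\in B\cap(u-p,u)$ has $w+p\notin B$, and this $w$ is at most $k-2p$.
\end{itemize}
Our main results are the following.

\begin{thmA}
Let $G=\SL_n(\F)$, $0\le k<p$ and $B=B(a_2,\ldots,a_{n-1})$. Then $M_{1,k}(\omega)$ is a Weyl module if and only if
$p\nmid\binom{a_1}k$, both $B$ and $(B,k)^\flat$ are Jantzen sets, and $(B,k)$ is not exceptional.
\end{thmA}

\begin{thmB}
Let $G=\SL_n(\F)$ and $k\ge0$. Let $k=\sum_{l=0}^sk_lp^l$ and $a_i=\sum_la_{i,l}p^l$ be the $p$-adic expansions,
where $k_s\ne0$ or $s=0$. Then $M_{1,k}(\omega)$ is a Weyl module if and only if
\begin{enumerate}
\item $p\nmid\binom{a_1}k$;
\item $B(a_2,\ldots,a_{n-1})$ is a Jantzen set;
\item $k_l+a_{2,l}+\cdots+a_{n-1,l}\ge(n-2)(p-1)$ for every $l<s$;
\item for $B'=B(\lfloor a_2/p^s\rfloor,\ldots,\lfloor a_{n-1}/p^s\rfloor)$, the set $(B',k_s)^\flat$ is a Jantzen set
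and $(B',k_s)$ is not exceptional.
\end{enumerate}
\end{thmB}

\begin{thmC}
Let $G$, $q$ and $k$ be arbitrary. If $p\mid\binom{a_q}k$, then $M_{q,k}(\omega)=0$. Suppose that $p\nmid\binom{a_q}k$.
\begin{enumerate}
\item Let each simple factor of $G^{(q)}$ be a special linear group, with its simple roots numbered so that $\varpi$
restricts to its first fundamental weight. Then $M_{q,k}(\omega)$ is a Weyl module if and only if, for each factor,
conditions {\rm(ii)--(iv)} of Theorem~B hold with the coordinates of $\bar\omega$ on this factor as
$a_2,\ldots,a_{n-1}$.
\item Let $k<p$. Assume that $p\ne2$ if there are two root lengths and $p\ne3$ in type $G_2$. Then $M_{q,k}(\omega)$
is a Weyl module if and only if $Fe^+_{k\varpi}\ne0$ for every $F$ in the negative part of the hyperalgebra of
$G^{(q)}$ such that $Fe^+_{\bar\omega+k\varpi}$ is a nonzero primitive vector. This holds if
$\Delta(\bar\omega+\delta)$ is simple for some dominant $\delta$ with $k\varpi-\delta$ dominant.
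For $G$ of rank $2$, the last condition is also necessary.
\end{enumerate}
\end{thmC}

Theorem~C(i) covers every simple root in type $A$. It also covers $\alpha_n$ in type $B_n$, $\alpha_{n-1}$ in type $C_n$,
the branch node in types $D$ and $E$, $\alpha_3$ in type $F_4$ and the short simple root in type $G_2$.
These results concern the following problem of Suprunenko~\cite[Problem~1]{Sh}.

\begin{problem}\label{problem}
For a terminal root $\alpha_q$ and $k<p$, find all $\omega$ such that $M_{q,k}(\omega)$ is a Weyl module.
\end{problem}

We thus solve it explicitly in type $A$, for the short simple root in type $B$, and in rank $2$ for the primes allowed in
Theorem~C(ii). For the remaining terminal roots we do not obtain a numerical criterion. There Theorem~C(ii) only
provides analogues of the two theorems of~\cite{Sh}.

Jantzen sets enter in the following way. We identify a dominant weight $\lambda$ of $\GL_N(\F)$ with the set
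$S=\{\lambda_j-j+1\mid1\le j\le N\}$, and write $L(S)$, $\Delta(S)$ and $\chi(S)=\ch\Delta(S)$.
Writing a positive root as a sum of positive roots amounts to cutting an interval at elements of $S$.
So Jantzen's criterion takes this form.

\begin{proposition}[{\cite[II.8.21]{J}}]\label{jantzen}
The module $\Delta(S)$ is simple if and only if $S$ is a Jantzen set.
\end{proposition}

{\bf Example I.} Let $G=\SL_5(\F)$, $k=1$, $p\nmid a_1$ and $(a_2,a_3,a_4)=(p-1,p-2,p-1)$. Then
$B=\{-p,1-2p,1-3p\}$ and $(B,1)^\flat=\{0,-p,-2p,-3p\}$ are Jantzen sets, and $B$ has no broken runner.
Hence $M_{1,1}(\omega)$ is a Weyl module. The pair $0>1-3p$ is not good in $B\cup\{0\}$, and the pair $1>-p$ is not good
in $B\cup\{1\}$. So neither $\Delta(\bar\omega)$ nor $\Delta(\bar\omega+\varpi)$ is simple. Thus the condition
of~\cite[Theorem~A]{Sh} is not necessary, whatever $p$ is.

{\bf Example II.} Let $G=\SL_6(\F)$, $k=1$, $p\nmid a_1$ and $(a_2,\ldots,a_5)=(p-1,p-2,p-1,0)$. Both
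$B=\{-p,1-2p,1-3p,-3p\}$ and $(B,1)^\flat=\{0,-p,-2p,1-3p,-3p\}$ are Jantzen sets. However $(B,1)$ is exceptional, with
$u=-p$ and $w=1-2p$. So $M_{1,1}(\omega)$ is not a Weyl module, and the last condition of Theorem~A cannot be dropped.

The proof passes from $B\cup\{k\}$ to $(B,k)^\flat$ by translation functors, in the form familiar from~\cite{BK}
and~\cite{CR}. The main point (Lemma~\ref{key}) is that, outside one configuration, these functors kill no nonzero
submodule of the Weyl modules involved. Our treatment of long runners was suggested by the runner removal theorems
of~\cite{JM} and~\cite{Fa}, although we do not use them.

All modules are rational. We shall use these standard facts.
\begin{itemize}
\item[(F1)] Direct summands of tensor products of Weyl modules have Weyl filtrations. In a module with a Weyl filtration,
a nonzero vector of maximal weight generates a Weyl module (\cite{M}, \cite[II.4.16]{J}). In particular,
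$\Delta(\lambda+\mu)$ embeds in $\Delta(\lambda)\otimes\Delta(\mu)$.
\item[(F2)] Given a standard Levi subgroup, take the weight spaces of $L(\lambda)$, respectively $\Delta(\lambda)$, whose
weights differ from $\lambda$ by sums of roots of this subgroup. Their sum is the simple module, respectively the Weyl
module, of highest weight $\lambda$ over this subgroup (\cite{Sm}, \cite[II.2.11, II.5.21]{J}).
\item[(F3)] Let $M^{[1]}$ be the Frobenius twist of $M$ and $\lambda$ be restricted. Then
$L(\lambda+p\mu)\cong L(\lambda)\otimes L(\mu)^{[1]}$, and $L(\lambda)$ is simple over the Lie algebra. If
$\St=\Delta(\sigma)$ is a Steinberg module, then $\Delta(\sigma+p\mu)\cong\St\otimes\Delta(\mu)^{[1]}$
(\cite[II.3.15--3.19]{J}).
\item[(F4)] A nonzero primitive vector of $L(\lambda)\otimes M$ has a nonzero component in $v^+_\lambda\otimes M$.
Indeed, the image of the corresponding map $M^*\to L(\lambda)$ is stable under the Borel subgroup.
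\end{itemize}

\section{Proof of the main results}

Let $Q$ be the unipotent radical of the standard parabolic subgroup obtained by deleting $\alpha_q$. Its coordinate ring
$\F[Q]$ is the polynomial ring in the root coordinates, and the Levi subgroup acts on it by conjugation. Let $\xi$ be the
coordinate corresponding to $\alpha_q$. Then $\xi^k$ spans the weight space of weight $-k\alpha_q$ and is
$G^{(q)}$-primitive. We denote by $H_k$ the $G^{(q)}$-submodule that it generates.

\begin{lemma}\label{reduction}
If $p\mid\binom{a_q}k$, then $M_{q,k}(\omega)=0$. Otherwise $M_{q,k}(\omega)$ is isomorphic to the submodule of
$L(\bar\omega)\otimes H_k$ generated by $v^+_{\bar\omega}\otimes\xi^k$. If $\Delta(j\varpi)$ is simple for $0\le j<p$,
then $H_k\cong L(k\varpi)$.
\end{lemma}
\begin{proof}
We use the usual restriction to the big cell. Let $\pi:L(\omega)\to L(\bar\omega)$ be the projection given by (F2). Define
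$$
\Theta:L(\omega)\to L(\bar\omega)\otimes\F[Q],\qquad\Theta(v)(g)=\pi(gv).
$$
This map commutes with the Levi subgroup. Its kernel is also $Q$-stable and does not contain $v^+_\omega$, so it is zero.
By weights, $\Theta(X_{-\alpha_q,k}v^+_\omega)$ is a multiple of $v^+_{\bar\omega}\otimes\xi^k$. Evaluation on the root
subgroup of $\alpha_q$ shows that the coefficient is $\binom{a_q}k$.

Under the last assumption, $H_j\cong L(j\varpi)$ for $j<p$. Multiplication in $\F[Q]$ maps
$L(k\varpi)\cong\bigotimes_lH_{k_l}^{[l]}$ to $\F[Q]$ and takes a highest weight vector to $\xi^k$.
\end{proof}

Until the proof of Theorem~C, we work with $\GL_N(\F)=\GL(V)$, where $N=n-1$ and $V$ has basis $e_1,\ldots,e_N$ of weights
$\epsilon_1,\ldots,\epsilon_N$. For a dominant weight $\lambda$, let $W(\lambda,k)$ be the statement that the natural map
$$
\phi:\Delta(\lambda+k\epsilon_1)\to L(\lambda)\otimes L(k\epsilon_1)
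$$
is injective. We normalize $\lambda_1=0$ and put $c_j=\lambda_j-\lambda_{j+1}$ and $B(\lambda)=B(c_1,\ldots,c_{N-1})$.
Then $\lambda+k\epsilon_1$ is the set $B(\lambda)\cup\{k\}$. For $c_j=a_{j+1}$, Lemma~\ref{reduction} shows that
\begin{equation}\label{eq:red}
M_{1,k}(\omega)\text{ is a Weyl module}\iff p\nmid\tbinom{a_1}k\text{ and }W(\lambda,k).
\end{equation}

Let $V=V_1\oplus V_2$, where $V_1$ is spanned by $e_1,\ldots,e_d$ and $V_2$ by the other basis vectors. The {\it top level}
of a module is the sum of the weight spaces for which the sum of the first $d$ coordinates of the weight is maximal.
It is fixed by the unipotent radical of the corresponding parabolic subgroup. Hence any $\GL(V_1)\times\GL(V_2)$-map from
the top level of $\Delta(S)$ to the top level of $M$ extends uniquely to a homomorphism $\Delta(S)\to M$.

We call a module {\it low} if all its weights have negative first coordinate. Equivalently, its character is a linear
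combination of $\chi(S)$ with $\max S<0$. The next lemma is essentially a reformulation of~\cite[Theorem~B]{Sh}.

\begin{lemma}\label{low}
If $W(\lambda,k)$ holds, then $B=B(\lambda)$ is a Jantzen set. If $B$ is a Jantzen set and $k<p$, then $W(\lambda,k)$ holds
if and only if $\Delta(B\cup\{k\})$ has no nonzero low submodule.
\end{lemma}
\begin{proof}
Take $d=1$. On top levels, $\phi$ is the projection $\Delta(B)\to L(B)$, up to a power of the determinant.
This gives the first statement.

Let $k<p$, so that $L(k\epsilon_1)=\Sym^kV$. By (F4), the weight of a primitive vector of $L(\lambda)\otimes\Sym^kV$ has
nonnegative first coordinate. So this module has no nonzero low submodule. It remains to show that $\ker\phi$ is low if
$\Delta(B)$ is simple.

Put $y_i=X_{\epsilon_i-\epsilon_1,1}$ for $i\ge2$. These elements commute. For $j\le k$, the part of $\Delta(B\cup\{k\})$
with first coordinate $k-j$ is spanned by the vectors $y_{i_1}\cdots y_{i_j}v$ with $v$ in the top level. Apply $\phi$ and
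project $L(\lambda)$ to its top level $\Delta(B)$. The result is
$$
k(k-1)\cdots(k-j+1)\,v\otimes e_1^{k-j}e_{i_1}\cdots e_{i_j}.
$$
These vectors are linearly independent when $i_1\le\cdots\le i_j$ and $v$ runs through a basis.
So $\phi$ is injective on this part.
\end{proof}

We write $[x',x]_h$ for the set of integers of $[x',x]$ congruent to $h$ modulo $p$. A runner of $S$ is {\it full} if it
equals $[\min S,\max S]_h$ for some $h$. Note that any union of runners of a Jantzen set, and its intersection with any
interval, are Jantzen sets.

\begin{lemma}\label{runners}
Let $S$ be a nonempty Jantzen set. If $Z$ is a broken runner of $S$ and $h\in S\setminus Z$, then the runner of $h$ is
unbroken and contains $[\min Z,\max Z]_h$. Unless $S$ is a single broken runner, it has a full runner.
\end{lemma}
\begin{proof}
Choose $g\notin S$ in the class of $Z$ with $\min Z<g<\max Z$. By symmetry, we may assume that $h<g$. Since the pair
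$\max Z>h$ is good, $S$ contains $[h,\max Z]_h$. This set has an element $h'>g$. Since the pair $h'>\min Z$ is good, $S$
contains $[\min Z,h']_h$. As $h$ is arbitrary, the first statement follows.

If $\max S\not\equiv\min S$, the runner of one of them is full. Otherwise, their common runner is full if it is unbroken,
and all the other runners are full if it is broken.
\end{proof}

Recall the Jantzen filtration $\Delta(S)\supset J^1\supset J^2\supset\cdots$ (\cite[II.8.17--8.19]{J}). Here $J^1$ is the
radical, each $J^l/J^{l+1}$ is contravariantly self-dual, and
\begin{equation}\label{eq:sum}
\sum_{l>0}\ch J^l=\sum_{\substack{x,x'\in S\\x>x'}}\ \sum_{0<jp<x-x'}\nu_p(jp)\,\chi(S_{x,x',j}).
\end{equation}
In this formula, $S_{x,x',j}$ is obtained from the decreasing sequence $S$ by replacing $x$ with $x'+jp$ and $x'$ with
$x-jp$, and $\chi$ is extended to an alternating function of sequences.

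A good pair contributes zero to~\eqref{eq:sum}. Indeed, put $\nu=\nu_p(x-x')$. If $p^{\nu+1}$ divides $jp$ or $x-x'-jp$,
the sequence has a repeated entry. Other terms exist only if $\nu>0$. They satisfy $\nu_p(jp)=\nu_p(x-x'-jp)$ and cancel
under $jp\mapsto x-x'-jp$.

\begin{lemma}\label{radical}
Let $Z$ be a nonempty union of runners of a Jantzen set $B$. Put $m=\min Z$, $u=\max Z$, $b=u+1+p$ and
$R=(B\setminus Z)\cup\{u+1\}$. Suppose that $u+1,b\notin B$, that the class of $b$ does not meet $Z$, and that
\begin{equation}\label{eq:R}
[\min(h,m),\max(h,u+p)]_h\subset R\quad\text{for all }h\in R.
\end{equation}
Then for $\Delta(B\cup\{b\})$ we have
$$
\sum_{l>0}\ch J^l=\sum_{w\in Z,\ w+p\notin Z}\pm\chi(R\cup Z_w),\qquad Z_w=(Z\setminus\{w\})\cup\{w+p\}.
$$
All the signs are $+$ if $Z$ is a single runner. Every composition factor of $J^1$ has the form $L(R\cup Z')$, where
$Z'\subset[m,u+p]$ and each element of $Z'$ is congruent to an element of $Z$.
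\end{lemma}
\begin{proof}
Pairs of elements of $B$ are good in $B\cup\{b\}$. By~\eqref{eq:R}, so is the pair formed by $b$ and any
$h\in B\setminus Z$. (If $h\equiv b$, the modulus is at least $p^2$, so the missing integer $b-p$ is not needed.)
For a pair $b>w$ with $w\in Z$, the terms with $j\ge2$ vanish because $b-jp\in B$. The term with $j=1$ is
$\pm\chi(R\cup Z_w)$ if $w+p\notin Z$, and zero otherwise.

Let $Z$ be a single runner and let $R$ have $\ell+1$ runners. To sort the sequence, first swap the two new entries.
Then $u+1$ has to pass the $\ell$ elements of $B\cap(u+1,b)$, and $w+p$ has to pass the $\ell+1$ elements of $R\cap(w,w+p)$.
So the sign is $+$.

In any set $R\cup Z'$ of the stated form, every pair involving an element of $R$ is good, by~\eqref{eq:R} and because
$B\setminus Z$ is a Jantzen set. So the nonzero contributions to~\eqref{eq:sum} for $R\cup Z'$ involve only smaller weights
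of the same form. The last statement follows by induction on the dominance order.
\end{proof}

The {\it content} of $S$ is the multiset of residues of its elements modulo $p$. By the linkage principle
\cite[II.6.17]{J}, every module is the direct sum of parts whose composition factors have a fixed content.

Fix a residue $i$. An element $x\in S$ is {\it removable} if $x\equiv i$ and $x-1\notin S$. It is {\it addable} if
$x\equiv i-1$ and $x+1\notin S$. Let $r(S)$ and $a(S)$ be the numbers of such elements. Let $S^-$ be obtained by decreasing
all removable elements by $1$, and $S^+$ by increasing all addable elements by $1$.

For a module $M$ of a fixed content, let $E^{(r)}M$ be the part of $M\otimes\Lambda^rV^*$ whose content is obtained by
changing $r$ residues $i$ to $i-1$. Let $F^{(r)}M$ be the part of $M\otimes\Lambda^rV$ whose content is obtained by changing
$r$ residues $i-1$ to $i$. Extended additively, these functors are exact and adjoint to each other on both sides. They
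commute with tensoring by Frobenius twists, since this operation preserves contents by (F3).

The Weyl factors of $\Delta(S)\otimes\Lambda^rV$ are obtained, once each, by increasing $r$ distinct elements of $S$ by $1$
so that no repetition appears. The numbers of increased elements in the various residue classes are determined by the new
content up to a common additive constant, and hence are determined by the new content and $r$. Therefore the factors of
$F^{(r)}\Delta(S)$ are obtained by increasing $r$ addable elements. Similarly, those of $E^{(r)}\Delta(S)$ are obtained by
decreasing $r$ removable elements. In particular,
$$
E^{(r(S))}\Delta(S)\cong\Delta(S^-),\qquad F^{(a(S))}\Delta(S)\cong\Delta(S^+).
$$

\begin{lemma}\label{sl2}
If $S$ is a Jantzen set, then so is $S^-$. For any $S$ and any submodule $K$ of $\Delta(S)$, we have $E^{(r(S))}K=0$ if and
only if $F^{(a(S))}K=0$.
\end{lemma}
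\begin{proof}
If $\Delta(S)$ is simple, then $\Delta(S)\otimes\Lambda^rV^*$ is contravariantly self-dual, and so is its part of any given
content. A self-dual Weyl module is simple. This proves the first statement.

Let $e$ and $f$ be the operators induced by $E^{(1)}$ and $F^{(1)}$ on the rational span of characters. They make this space
a direct sum of tensor powers of the two-dimensional $\mathfrak{sl}_2$-module, and $E^{(r)}$, $F^{(r)}$ induce $e^r/r!$,
$f^r/r!$. The weight of $\chi(S)$ is $a(S)-r(S)$, which depends only on the content. So $\ch K$ has the same weight.
For a vector $v$ of this weight, $e^{r(S)}v=0$ is equivalent to $f^{a(S)}v=0$.
\end{proof}

We call $S$ {\it faithful} if these functors kill no nonzero submodule of $\Delta(S)$.

In the next two lemmas, $B$ is a finite set, $x\ge\max B+2$, and $i$ is the residue of $x$. A {\it base} of $B$ is a
nonempty union $Y$ of runners that contains all elements of $B$ congruent to $x$ or $x-1$ and satisfies
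\begin{equation}\label{eq:base}
[\min(h,\min Y),x]_h\subset B\quad\text{for all }h\in B\setminus Y.
\end{equation}

\begin{lemma}\label{push}
Let $Y$ be a base of $B$. Suppose that $B$ has addable elements, and let $u$ be the greatest one. Call an integer $c$ free if
$c\notin B$ and $\max(\max Y,u+1)<c\le x$. Let $z\le b$ be free, with $b\equiv x$. Suppose that either $B\cup\{z\}$ is a
Jantzen set, or $z\equiv x$ and $B\cup\{z\}$ is faithful. Then $B\cup\{b\}$ is faithful.
\end{lemma}
\begin{proof}
Put $a=a(B)$, $D=B\cap(-\infty,u]$ and $U_c=(B\setminus D)\cup\{c\}$ for free $c$. All elements of $U_c$ exceed
$u+1=\max D^+$. Take $V=V_1\oplus V_2$ with $\dim V_2=|D|$. Up to a fixed power of the determinant of $V_2$, the top levels of
$\Delta(B\cup\{c\})$ and $\Delta(B^+\cup\{c\})$ are $\Delta(U_c)\boxtimes\Delta(D)$ and $\Delta(U_c)\boxtimes\Delta(D^+)$.
The isomorphism $F^{(a)}\Delta(D)\cong\Delta(D^+)$ gives a nonzero map
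$\iota:\Delta(D)\to\Delta(D^+)\otimes\Lambda^aV_2^*$. We extend $1\otimes\iota$ to a nonzero homomorphism
$$
\psi_c:\Delta(B\cup\{c\})\to\Delta(B^+\cup\{c\})\otimes\Lambda^aV^*.
$$

Suppose that $c\equiv x$. Then $c-1\notin B$, since otherwise $c-1$ would be an addable element greater than $u$.
So $B\cup\{c\}$ and $B$ have the same addable elements. The map adjoint to $\psi_c$ is then a nonzero map
$F^{(a)}\Delta(B\cup\{c\})\to\Delta(B^+\cup\{c\})$ between isomorphic Weyl modules, hence an isomorphism. Thus a submodule
$K$ lies in $\ker\psi_c$ exactly when $F^{(a)}K=0$, and $B\cup\{c\}$ is faithful exactly when $\psi_c$ is injective.

Under either hypothesis, $\psi_z$ is injective. It is therefore enough to show that injectivity passes from $\psi_c$ to
$\psi_{c'}$, where $c<c'$ are consecutive free integers.

Put $s=c'-c$. The integers $c+1,\ldots,c'-1$ lie in $B\setminus Y$. They avoid the classes of $x$ and $x-1$, so $s<p$.
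Consider a Weyl factor of $\Delta(B\cup\{c\})\otimes\Lambda^sV$ with the content of $B\cup\{c'\}$. It is obtained by
increasing one element in each of the classes of $c,\ldots,c'-1$. By~\eqref{eq:base}, the class of $c$ does not meet
$B\setminus Y$. So the element increased in this class is $c-jp\ge\min Y$ for some $j\ge0$. Again by~\eqref{eq:base}, the
integers $c+1-jp,\ldots,c'-1-jp$ belong to $B$. All of them must be increased to avoid a repetition.
The choice $j=0$ gives $B\cup\{c'\}$, and the other choices give smaller weights. By (F1), there is an embedding
$$
\theta:\Delta(B\cup\{c'\})\to\Delta(B\cup\{c\})\otimes\Lambda^sV.
$$
Since $\Delta(D)$ has only scalar endomorphisms, $\theta$ acts on top levels as $\theta_0\otimes1$ for some
$\theta_0:\Delta(U_{c'})\to\Delta(U_c)\otimes\Lambda^sV_1$. The same $\theta_0$ defines a homomorphism
$\theta^+:\Delta(B^+\cup\{c'\})\to\Delta(B^+\cup\{c\})\otimes\Lambda^sV$. Up to the order of tensor factors,
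$$
(\psi_c\otimes1)\,\theta=(\theta^+\otimes1)\,\psi_{c'},
$$
because both sides extend $\theta_0\otimes\iota$. If $\psi_c$ is injective, then so is the left-hand side, and hence so
is~$\psi_{c'}$.
\end{proof}

\begin{lemma}\label{key}
Let $B$ be a Jantzen set. Then $B\cup\{x\}$ is faithful, except possibly in the following situation.
\begin{itemize}
\item[$(*)$] The elements of $B$ congruent to $x-1$ form a broken runner with maximum $u$, those congruent to $x$ form a
runner with maximum $u+1-p$, and every other runner of $B$ has maximum greater than $x-p$.
\end{itemize}
\end{lemma}
\begin{proof}
If $B$ has no addable elements, there is nothing to prove. If it has no removable elements, then $r(B\cup\{x\})=1$, and we use
the embedding $\Delta(B\cup\{x\})\to\Delta(B\cup\{x-1\})\otimes V$ from (F1). So we assume that $B$ has elements of both
kinds. Let $u$ be the greatest addable element.

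We first make an observation. Let $Y$ be a base with a full runner, and let $z$ be the least integer greater than $\max Y$ in
the class of this runner. If $z\le x$, then $B\cup\{z\}$ is a Jantzen set. Indeed, the pair formed by $z$ and $h\in Y$ is good
by fullness, and the pair formed by $z$ and $h\in B\setminus Y$ is good by~\eqref{eq:base}.

The set $B$ is its own base. Choose a minimal base $Y$. It has at least two runners, so it has a full runner by
Lemma~\ref{runners}. Define $z$ as above. If $z>x$, then $z\not\equiv x,x-1$, and deleting this runner gives a smaller base.
Hence $z\le x$. If $z>u+1$, then Lemma~\ref{push} finishes the proof.

Now let $z=u+1$. Then $\max Y=u$, and the runner in the class of $x$ is full in $Y$, with maximum $u+1-p$. Let $Z$ be the rest
of $Y$. If $Z$ is a single broken runner, then $(*)$ holds. Otherwise $Z$ has a full runner. The least integer $z'>u$ in its
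class satisfies $u+1<z'\le u+p$.

Put $m=\min Z$, $b=u+1+p\le x$, $B_1=B\cap[m,\infty)$ and $T=B\setminus B_1$. The Jantzen set $B_1$ has the same addable
elements as $B$. It has the base $Y\cap[m,u]$, in which the runner in the class of $z'$ is full. By the observation and
Lemma~\ref{push}, the set $B_1\cup\{b\}$ is faithful.

We claim that $B\cup\{b\}$ is faithful too. Let $L(S)$ be a simple submodule of $\Delta(B\cup\{b\})$. Condition~\eqref{eq:R}
holds by~\eqref{eq:base} and the fullness of the runner in the class of $x$. So Lemma~\ref{radical} gives $S=S_1\cup T$ with
$S_1\subset[m,\infty)$. Taking top levels for $\dim V_2=|T|$, we obtain an embedding
$$
L(S_1)\boxtimes L(T)\to\Delta(B_1\cup\{b\})\boxtimes\Delta(T).
$$
Hence $L(S_1)$ embeds in $\Delta(B_1\cup\{b\})$, and $F^{(a)}L(S_1)\ne0$ for $a=a(B)$. Tensor a primitive vector of this last
module with the highest weight vector of $L(T)$. The result is a primitive vector in the top level of $L(S)\otimes\Lambda^aV$,
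and its weight has the content of $B^+\cup\{b\}$. So $F^{(a)}L(S)\ne0$, which proves the claim.

Finally, Lemma~\ref{push} applied to the free integers $b\le x$ shows that $B\cup\{x\}$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By~\eqref{eq:red} and Lemma~\ref{low}, we may assume that $p\nmid\binom{a_1}k$ and that $B$ is a Jantzen set.
Put $S_k=B\cup\{k\}$. For $j=k,\ldots,1$, put $S_{j-1}=S_j^-$, taken with respect to the residue $j$.
Then $S_j=B_j\cup\{j\}$, where $B_j$ is a Jantzen set of negative integers by Lemma~\ref{sl2}. In each window, the greatest
element slides down until it meets the next one, then that one slides, and so on. Hence $S_0=(B,k)^\flat$.

Let $P_j$ be the statement that $\Delta(S_j)$ has no nonzero low submodule. By Lemma~\ref{low}, we have to decide when $P_k$
holds. The same lemma for $k=0$ shows that $P_0$ holds exactly when $S_0$ is a Jantzen set.

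{\it Step 1: $P_j$ implies $P_{j-1}$, and the converse holds if $S_j$ is faithful.}
Let $r=r(S_j)$. A nonzero low submodule $K$ of $\Delta(S_{j-1})=E^{(r)}\Delta(S_j)$ gives a nonzero map
$F^{(r)}K\to\Delta(S_j)$. The module $F^{(r)}K$ is low, since $-1\not\equiv j-1$ and so $-1$ is never addable.
Conversely, if $S_j$ is faithful, then $E^{(r)}$ takes nonzero low submodules of $\Delta(S_j)$ to nonzero low submodules of
$\Delta(S_{j-1})$.

{\it Step 2: if $S_0$ is a Jantzen set and $(*)$ holds for $B_j$ and $x=j$, then $u=j-1-p$.}
Otherwise $u\le j-1-2p$. The runners outside the classes of $j-1$ and $j$ have their maxima in $(j-p,0)$. So $S_j$ does not meet
$[-p,j-p]$, whence $-p\notin S_0$. If $m$ is the minimum of the broken runner, then $m+1\in B_j$ by Lemma~\ref{runners}, and
$m+1$ is not removable. Thus $S_0$ has elements congruent to $j$. The greatest of them, $w$, satisfies $w\le u+1-p<-p$.
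Neither $-p$ nor $w+p$ is in $S_0$, so the pair $0>w$ is not good. This is a contradiction.

{\it Step 3: $(B,k)$ is exceptional if and only if, for some $j=1,\ldots,k$, condition $(*)$ holds for $B_j$ and $x=j$ with
$u=j-1-p$.}
In an exceptional pair, $u-p<w\le k-2p$ gives $u=j-1-p$ with $1\le j\le k$. So we fix such $j$ and $u$.
The passage from $B$ to $B_j$ moves elements only inside the intervals
$$
[u+1,k-p]+tp\subset(u,u+p)+tp.
$$
The left end of such an interval is in $B_j$ exactly when the interval meets $B$.

The class of $u$ is unaffected, and we may assume that $u$ lies on a broken runner. By Lemma~\ref{runners}, every other runner of
$B$ or $B_j$ is unbroken and has one element $w$ in $(u-p,u)$. Call the runner {\it short} if $w$ is its maximum. The number of
short runners is the number of elements in $(u-p,u)$ minus the number of elements in $(u,u+p)$. It is therefore the same for
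$B$ and $B_j$.

Condition $(*)$ says that this number is $1$, that $u+1-p\in B_j$ and that $u+1\notin B_j$. The last two conditions mean that $B$
meets $[u+1-p,k-2p]$ and misses $[u+1,k-p]$. This is the definition of an exceptional pair.

{\it Step 4: if $(*)$ holds for $B_j$ and $x=j$ with $u=j-1-p$, then $P_j$ fails.}
Let $Z$ be the broken runner. By $(*)$ and Lemma~\ref{runners}, we can apply Lemma~\ref{radical} to $B_j$ and $Z$, with $b=j$.
Thus $\sum_{l>0}\ch J^l$ for $\Delta(S_j)$ is the sum of $\chi(S')$, where $S'=R\cup Z_u$, and of at least one more Weyl
character $\chi(R\cup Z_w)$ with $w<u$. The latter are characters of low modules, because $R$ consists of negative integers.

By the same lemma, a composition factor $L(S)$ of $J^1$ is low or has $\max S=u+p$. Moreover,
$S'\setminus\{u+p\}=R\cup(Z\setminus\{u\})$ is a Jantzen set, by~\eqref{eq:R} and because $B_j\setminus Z$ and $Z\setminus\{u\}$
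are Jantzen sets. So the top level of $\Delta(S')$ for $d=1$ is simple. Hence $L(S')$ occurs once in $\sum_{l>0}\ch J^l$, and all
the other simple modules occurring there are low.

Assume $P_j$. The module $J^2$ cannot have $L(S')$ as a factor, so it is low and therefore zero. Then $J^1$ is self-dual. Its socle
is $L(S')$, which has multiplicity one in it, so $J^1=L(S')$. This contradicts $\dim J^1>\dim\Delta(S')$.

We can now finish. If $P_k$ holds, then all $P_j$ hold by Step~1. So $S_0$ is a Jantzen set, and $(B,k)$ is not exceptional by
Steps~3 and~4. Conversely, under these two conditions, Steps~2 and~3 show that $(*)$ never occurs. By Lemma~\ref{key}, all of
$S_1,\ldots,S_k$ are faithful, and $P_0$ implies $P_k$.
\end{proof}

Theorem~B is obtained by removing the digits of $k$ one at a time.

\begin{lemma}\label{digit}
Let $k=k_0+pk'$ with $0\le k_0<p$ and $k'>0$. Write $\lambda=\lambda^0+p\lambda^1$, where $\lambda^0$ is restricted and
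$\lambda^0_1=\lambda^1_1=0$. Let $c^0_j$ and $c^1_j$ be the differences of consecutive coordinates of $\lambda^0$ and $\lambda^1$.
Suppose that $B(\lambda)$ is a Jantzen set. Then so are $B(\lambda^0)$ and $B(\lambda^1)$. Moreover, $W(\lambda,k)$ holds if and
only if $W(\lambda^1,k')$ holds and
\begin{equation}\label{eq:digit}
k_0+c^0_1+\cdots+c^0_{N-1}\ge(N-1)(p-1).
\end{equation}
\end{lemma}
\begin{proof}
If $B(\lambda)$ is a single runner, then it is a translate of $pB(\lambda^1)$, and $B(\lambda^0)$ is a single unbroken runner.
Otherwise $B(\lambda)$ has a full runner, so $c_j<p$ for $j\ge2$. Then $B(\lambda^0)$ is a translate of $B(\lambda)$, and
$B(\lambda^1)$ is an interval. In both cases the first statement follows.

Put $\mu=\lambda+k\epsilon_1$. We show that $W(\lambda,k)$ implies~\eqref{eq:digit}. Let $\mathfrak n$ be the span of the
elements $y_2,\ldots,y_N$ from the proof of Lemma~\ref{low}. For a vector $v\ne0$, let $\ell(v)$ be the greatest $\ell$ with
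$\mathfrak n^\ell v\ne0$. Since $y_i^p=0$, we have $\ell(v)\le(N-1)(p-1)$. Furthermore,
$$
\ell(v\otimes v')\le\ell(v)+\ell(v'),\qquad\ell(v\otimes e_1)\ge\min\{\ell(v)+1,(N-1)(p-1)\}.
$$
To see the second inequality, take a monomial $y$ of degree $\ell(v)$ with $yv\ne0$. Then $y(v\otimes e_1)\ne0$. If some $y_i$ has
exponent $g<p-1$ in $y$, then $y_iy(v\otimes e_1)$ has the nonzero component $(g+1)yv\otimes e_i$.

By (F3), the part of $L(\lambda^0)$ with first coordinate $-\ell$ is obtained by applying $\mathfrak n^\ell$ to the top level for
$d=1$. This top level is generated by $v^+_{\lambda^0}$ over the Levi subgroup, which normalizes $\mathfrak n$. The least first
coordinate of a weight is $\lambda^0_N$. Hence
$$
\ell(v^+_\lambda)=\ell(v^+_{\lambda^0})=c^0_1+\cdots+c^0_{N-1}=:\ell_0,
$$
and likewise $\ell(v^+_{k\epsilon_1})=k_0$. The natural map $\Delta(\mu)\to L(\lambda)\otimes V^{\otimes k}$ and the injectivity
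of $\phi$ give
$$
\min\{\ell_0+k,(N-1)(p-1)\}\le\ell(e^+_\mu)\le\ell_0+k_0.
$$
Since $k>k_0$, we obtain~\eqref{eq:digit}.

From now on we assume~\eqref{eq:digit}. Put $\mu^0=\lambda^0+k_0\epsilon_1$ and $\mu^1=\lambda^1+k'\epsilon_1$.
The elements of $B(\lambda)$ are
$$
o_j-p(c^1_1+\cdots+c^1_j+j),\qquad\text{where }o_j=\sum_{t\le j}(p-1-c^0_t)\in[0,k_0].
$$
So the elements of $B(\lambda)\cup\{k\}$ lie in distinct windows $[tp,tp+k_0]$. The same is true of $B(\lambda^0)\cup\{k_0\}$,
with the same residues.

Apply $S\mapsto S^-$ to both sets for the residues $k_0,\ldots,1$ in turn. This moves each element to the left end of its window.
The corresponding composite $\E$ of functors $E^{(r)}$ is the same for both sets. By (F3),
$$
\E\Delta(\mu^0)\cong\Delta(\{0,-p,\ldots,-(N-1)p\})=\St,\qquad\E\Delta(\mu)\cong\St\otimes\Delta(\mu^1)^{[1]}.
$$
Situation $(*)$ never occurs on the way. Indeed, by Lemma~\ref{runners} it would give two elements $m$ and $m+1$ in one window,
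where $m$ is the minimum of the broken runner. By Lemma~\ref{key}, the functor $\E$ kills no nonzero submodule of $\Delta(\mu)$ or
$\Delta(\mu^0)$. It takes low modules to low modules, while $\St$ is simple and not low. So $W(\lambda^0,k_0)$ holds by
Lemma~\ref{low}.

Let $M$ be the image of $\Delta(\mu^1)$ in $L(\lambda^1)\otimes L(k'\epsilon_1)$. By (F3) and $W(\lambda^0,k_0)$, the map $\phi$
factors as
$$
\Delta(\mu)\xrightarrow{\ \gamma\ }\Delta(\mu^0)\otimes M^{[1]}\hookrightarrow L(\lambda)\otimes L(k\epsilon_1).
$$
Applying $\E$ to $\gamma$, we obtain a map $\E\gamma:\St\otimes\Delta(\mu^1)^{[1]}\to\St\otimes M^{[1]}$. If $\gamma$ is injective,
then so is $\E\gamma$. In this case $\dim M=\dim\Delta(\mu^1)$, which is $W(\lambda^1,k')$.

Conversely, let $M=\Delta(\mu^1)$ and let $I$ be the image of $\gamma$. There is a nonzero map
$I\otimes(M^*)^{[1]}\to\Delta(\mu^0)$. Since $\E$ does not kill its image, $\E I\ne0$. So $\E\gamma$ is a nonzero endomorphism of a
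Weyl module, hence an isomorphism. Therefore $\E\ker\gamma=0$, and $\ker\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Conditions (i) and (ii) are necessary by~\eqref{eq:red} and Lemma~\ref{low}. Assume them and apply Lemma~\ref{digit} $s$ times.
We find that $B'$ is a Jantzen set, and that $W(\lambda,k)$ is equivalent to (iii) together with $W(\lambda',k_s)$, where
$B(\lambda')=B'$. By Theorem~A and~\eqref{eq:red}, the last statement is equivalent to~(iv).
\end{proof}

\begin{proof}[Proof of Theorem~C]
The first statement is contained in Lemma~\ref{reduction}.

(i) The modules $\Delta(j\varpi)$ with $j<p$ are outer tensor products of simple symmetric powers. By Lemma~\ref{reduction},
$M_{q,k}(\omega)$ is the image of $\Delta(\bar\omega+k\varpi)\to L(\bar\omega)\otimes L(k\varpi)$. This map is the outer tensor
product of the maps $\phi$ for the simple factors. It is injective exactly when all of them are, and the proof of Theorem~B applies
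to each.

(ii) Let $A\subset\F[Q]$ be the span of the coordinates of the roots having coefficient $1$ at $\alpha_q$. Under our assumption on
$p$, and also in characteristic zero, $A$ is a simple $G^{(q)}$-module~\cite[Theorem~2]{ABS}. Its highest weight is $\varpi$ and its
dimension does not depend on the characteristic, so $A\cong\Delta(\varpi)$. As $k<p$, the submodule $\Sym^kA$ of $\F[Q]$ embeds in
$A^{\otimes k}$. By (F1), we have $H_k\cong\Delta(k\varpi)$. Hence $M_{q,k}(\omega)$ is the image of the natural map
$$
\eta:\Delta(\bar\omega+k\varpi)\to L(\bar\omega)\otimes\Delta(k\varpi).
$$
This map is injective exactly when it kills no nonzero primitive vector $Fe^+_{\bar\omega+k\varpi}$. The component of
$\eta(Fe^+_{\bar\omega+k\varpi})$ in $v^+_{\bar\omega}\otimes\Delta(k\varpi)$ is $v^+_{\bar\omega}\otimes Fe^+_{k\varpi}$.
So (F4) gives the criterion.

If $\Delta(\bar\omega+\delta)$ is simple, then both natural maps
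$$
\Delta(\bar\omega+k\varpi)\to\Delta(\bar\omega+\delta)\otimes\Delta(k\varpi-\delta)\to
L(\bar\omega)\otimes\Delta(\delta)\otimes\Delta(k\varpi-\delta)
$$
are injective. Their composite factors through $\eta$, so $\eta$ is injective.

Finally, let $G$ have rank $2$ and let $\eta$ be injective. We regard weights of $G^{(q)}\cong\SL_2(\F)$ as integers.
If $\bar\omega<p$, take $\delta=0$. Otherwise write $\bar\omega=cp^s+c'$ with $0<c<p$ and $0\le c'<p^s$. By (F3),
$L(\bar\omega)$ has no weight $\bar\omega-2j$ with $c'<j<p^s$. On the other hand, $\bar\omega+k\varpi-2(p^s-1)$ is a weight of
$\Delta(\bar\omega+k\varpi)$. Hence $c'+k\varpi\ge p^s-1$. For $\delta=p^s-1-c'$, we have $0\le\delta\le k\varpi$, and
$\Delta(\bar\omega+\delta)=\Delta((c+1)p^s-1)$ is simple by Proposition~\ref{jantzen}.
\end{proof}

\end{document}
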